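\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\title{Global Classical Solutions with Large Spherically Symmetric Data to the
Compressible Navier-Stokes Equations of Vaigant-Kazhikhov Type:\\
Sublinear Bulk Viscosity and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the barotropic compressible Navier-Stokes equations with constant
shear viscosity, bulk viscosity $b\rho^\beta$ and pressure $a\rho^\gamma$ in a
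solid ball with the no-slip condition. For arbitrarily large spherically
symmetric data with positive density, we prove that there is a unique global
classical solution, and that it converges exponentially to equilibrium. In two
dimensions this holds for all $\gamma>1$ and all $\beta\ge 1/2$, including the
energy-critical value $1/2$. Earlier results for arbitrary data require
$\beta\ge1$, even under symmetry. In three dimensions it holds for
$1<\gamma<2-12|\beta-1|$, and in particular for linear bulk viscosity and
$1<\gamma<2$. This appears to be the first large-data regularity theorem for
the three-dimensional model in a domain containing the center of symmetry.
\end{abstract}

\section{Introduction}

A viscous barotropic gas in a domain $\Omega\subset\mathbb R^n$, $n=2,3$, with
density $\rho$ and velocity $u$, obeys the system
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
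(\rho u)_t+\dv(\rho u\otimes u)+\na P=\mu\Delta u+\na\big((\mu+\lambda)\dv u\big).
\end{cases}
\end{equation}
We take the constitutive laws of Vaigant and Kazhikhov \cite{VK},
\begin{equation}\label{laws}
P=a\rho^\gamma,\qquad \mu=\text{const}>0,\qquad \lambda=b\rho^\beta,
\end{equation}
with $a,b,\beta>0$ and $\gamma>1$. The domain is the unit ball; other radii
reduce to this one by scaling. We prescribe
\begin{equation}\label{ibc}
u|_{\partial\Omega}=0,\qquad (\rho,u)|_{t=0}=(\rho_0,u_0),
\end{equation}
and study spherically symmetric solutions
\begin{equation}\label{sym}
\rho=\rho(r,t),\qquad u=v(r,t)\,\frac xr,\qquad r=|x|.
\end{equation}

For constant viscosities, large smooth solutions are global in one dimension
\cite{KS}. In higher dimensions there are global weak solutions for large data
\cite{Lions,FNP,JZ}, and global solutions with more regularity near equilibrium
\cite{MN,Hoff}. Huang, Li and Xin \cite{HLX} obtained global classical
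solutions with small energy, large oscillations and vacuum. Large smooth
solutions may break down: Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}
constructed spherically symmetric solutions in three dimensions that implode at
the center.

The laws \eqref{laws} are one of the few settings with a multi-dimensional
regularity theory for large data. For $n=2$, Vaigant and Kazhikhov \cite{VK}
proved global regularity when $\beta>3$, and Jiu, Wang and Xin \cite{JWX}
allowed vacuum. Huang and Li \cite{HL} lowered the condition to $\beta>4/3$; see
Fan, Li and Li \cite{FLL} for slip boundaries. Very recently, Fan, Jiang, Li and
L\"u \cite{FJLL} reached $\beta>1$. The case $\beta=1$ was then settled by Li,
Liang and Ye \cite{LLY} in the plane and by Fan, Huang and Lei \cite{FHL} on the
torus.

Symmetry has so far not lowered this threshold. For the problem
\eqref{ns}--\eqref{sym} in a disk, Huang, Su, Yan and Yu \cite{HSYY} treated
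$\beta>1$. Huang and Meng \cite{HM} treated $\beta\ge1$, with swirl, and also
$0<\beta<1$ under a restriction on the size of $\|\rho_0\|_{L^\infty}$. A radial
result of Jiu and Zhang, described in \cite{LLY}, likewise assumes $\beta\ge1$.
More is known when the \emph{shear} viscosity also grows with the density. Under
the Bresch-Desjardins relation \cite{BD}, large symmetric solutions are global
in two and three dimensions for suitable exponents \cite{CZZ,Lei,HLM}. K.~Li
\cite{KLi} removed this relation for two-dimensional radial flows in which both
viscosities are proportional to one power of $\rho$ between $1/2$ and $1$. These
results do not cover constant $\mu$.

To our knowledge, two questions about \eqref{laws} have thus remained open, even
for the solutions \eqref{sym}. Does global regularity for arbitrary data hold in
two dimensions for some $\beta<1$? Does it hold in a three-dimensional ball for
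some $\beta$? We answer both affirmatively.

We use the following notation. Let $Q_T=\Omega\times(0,T)$ and
$L^q=L^q(\Omega)$. The parabolic H\"older and Sobolev spaces
$C^{\alpha,\alpha/2}$, $C^{2+\alpha,1+\alpha/2}$ and $W^{2,1}_q$ are those of
\cite{LSU}. We write
\[
\int f\,dx=\int_\Omega f\,dx,\qquad \int f\,dr=\int_0^1f\,dr,\qquad
f_+=\max\{f,0\},\qquad \dot f=D_tf=f_t+u\cdot\na f,
\]
and $\bar\rho$ is the mean value of $\rho_0$ over $\Omega$.

\begin{theorem}\label{th1}
Assume that either
\begin{equation}\label{c2}
n=2,\qquad \beta\ge\tfrac12,\qquad \gamma>1,
\end{equation}
or
\begin{equation}\label{c3}
n=3,\qquad 1<\gamma<2-12|\beta-1|.
\end{equation}
Let $0<\alpha<1$, and let $(\rho_0,u_0)$ be spherically symmetric, with
\begin{equation}\label{data}
\rho_0\in C^2(\ol\Omega),\qquad \min_{\ol\Omega}\rho_0>0,\qquad
u_0\in C^{2+\alpha}(\ol\Omega).
\end{equation}
Assume the compatibility conditions
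\begin{equation}\label{comp}
u_0=0,\qquad
\mu\Delta u_0+\na\big((\mu+\lambda(\rho_0))\dv u_0\big)=\na P(\rho_0)
\qquad\text{on }\partial\Omega .
\end{equation}
Then \eqref{ns}--\eqref{ibc} has a unique global classical solution such that,
for every $T<\infty$,
\begin{equation}\label{class}
\min_{\ol Q_T}\rho>0,\qquad
\rho,\ \rho_t,\ \na\rho\in C^{\alpha,\alpha/2}(\ol Q_T),\qquad
u\in C^{2+\alpha,1+\alpha/2}(\ol Q_T).
\end{equation}
It is spherically symmetric, and $\rho$ is bounded on $\ol\Omega\times[0,\infty)$.
\end{theorem}

The time-independent bound on the density also determines the large-time
behavior.

\begin{theorem}\label{th2}
For the solution in Theorem \ref{th1} there are constants $c,C>0$ such that
$\rho\ge c$ on $\ol\Omega\times[0,\infty)$ and
\begin{equation}\label{decay}
\|\rho(\cdot,t)-\bar\rho\|_{L^\infty}+\|u(\cdot,t)\|_{L^2}\le Ce^{-ct},
\qquad t\ge0 .
\end{equation}
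\end{theorem}

\begin{remark}
No condition is imposed on the size of the data or of $a,b,\mu$. For $\beta=1$,
condition \eqref{c3} contains the whole range $1<\gamma\le5/3$ of ordinary
gases.
\end{remark}

\begin{remark}
The value $1/2$ in \eqref{c2} is critical for the energy. If $\mu$ is neglected,
\eqref{ns} is invariant under
\[
(\rho,u)\mapsto\big(\kappa\rho,\ \kappa^{(\gamma-1)/2}u\big)
\big(\kappa^{(\gamma+1)/2-\beta}x,\ \kappa^{\gamma-\beta}t\big),
\]
and for $n=2$ this map multiplies the energy by $\kappa^{2\beta-1}$. At
$\beta=1/2$ our proof bounds the density, but does not express the bound in
terms of norms of the data.
\end{remark}

\begin{remark}
We use the symmetry \eqref{sym}, without swirl, and the positivity of $\rho_0$.
For $n=2$ and $\beta\ge1$, several of the works cited above need neither. We do
not treat non-symmetric flows or $\beta<1/2$, and we do not claim that
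\eqref{c3} is optimal.
\end{remark}

Let us describe the proof. Its frame is the key idea of Huang, Li and Xin
\cite{HLX}, which has a precursor in \cite{LX}. One writes the mass equation
along particle paths as an ordinary differential equation, damped by the
pressure and forced by the effective viscous flux. One then splits the time
integral of the forcing into a small part and a part that is linear in time, and
Zlotnik's lemma lets the pressure absorb the latter. In \cite{HLX} the smallness
comes from the initial energy. Here nothing is small, so we run the argument
between two high density levels $R/2$ and $R$, and measure the two parts against
$R^\beta$ and $R^\gamma$. In the symmetric case the main forcing term is
\begin{equation}\label{J}
J(t)=\int\frac{\rho v^2}{r}\,dr .
\end{equation}
In two dimensions the shear viscosity bounds $\int J\,dt$ by $CR$, which
explains the threshold $\beta=1$. The bulk viscosity acts only on $\dv u$, and
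gives nothing for a dense shell that moves incompressibly around a light core.

Our main observation is that the equations themselves restrict such
configurations. We use the effective velocity familiar from the work of Kanel'
\cite{Kanel} and of Bresch and Desjardins \cite{BD}. Pointwise and one-sided
estimates related to it have been used for degenerate viscosities, for instance
in \cite{Haspot,BH,CZZ,HB}. The laws \eqref{laws} violate the Bresch-Desjardins
relation, but after division by $r^{n-1}$ the defect has a good sign. This gives
an upper bound for $\lambda_r$ (Lemma \ref{lone}).

In two dimensions that bound implies a Hardy inequality with the weight
$2\mu+\lambda$ on the ball $r\lesssim R^{-\gamma/2}$. Outside this ball, $J$ is
dominated by the pressure at level $R$. In three dimensions the energy does not
control $J$. There we use the bound on $\lambda_r$ to recover coercivity in two
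weighted estimates, one quadratic in $v$ and one quartic in the inward velocity.

Section \ref{s2} contains known facts and the basic identities. The a priori
estimates are proved in Section \ref{s3}, and Theorems \ref{th1} and \ref{th2}
in Section \ref{s4}.

\section{Preliminaries}\label{s2}

We begin with the classical local theory. The next lemma is the barotropic form
of Tani's theorem \cite{Tani}, which allows density-dependent viscosities. Its
proof, by Lagrangian coordinates and linear parabolic theory, is written there
for $n=3$ and is the same for $n=2$.

\begin{lemma}\label{lloc}
Let $0<\rho_0\in C^{1+\alpha}(\ol\Omega)$ and $u_0\in C^{2+\alpha}(\ol\Omega)$
satisfy \eqref{comp}. Then, for some $T>0$, the problem \eqref{ns}--\eqref{ibc}
has a unique solution in the class \eqref{class}.
\end{lemma}

By uniqueness and invariance under $O(n)$, the solution inherits the symmetry
\eqref{sym} from the data. We shall also need linear estimates from
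\cite[Ch.~IV, Theorems 5.2 and 9.1; Ch.~II, Lemma 3.3]{LSU}.

\begin{lemma}\label{lpar}
Let $z\in C^{2+\alpha,1+\alpha/2}(\ol Q_T)$ vanish on $\partial\Omega$ and solve
$z_t-\kappa\Delta z=f$, where $\kappa$ is continuous and positive on $\ol Q_T$.
For $n+2<q<\infty$ and $0<\vartheta<1-(n+2)/q$,
\[
\|(z,\na z)\|_{C^{\vartheta,\vartheta/2}(\ol Q_T)}+\|z\|_{W^{2,1}_q(Q_T)}
\le C\big(\|f\|_{L^q(Q_T)}+\|z(\cdot,0)\|_{C^2}\big),
\]
where $C$ depends on $\kappa$ only through its upper and lower bounds and its
modulus of continuity. With $C$ depending also on
$\|\kappa\|_{C^{\alpha,\alpha/2}}$,
\[
\|z\|_{C^{2+\alpha,1+\alpha/2}(\ol Q_T)}
\le C\big(\|f\|_{C^{\alpha,\alpha/2}(\ol Q_T)}+\|z(\cdot,0)\|_{C^{2+\alpha}}\big).
\]
The constants are uniform for $T$ in compact subsets of $(0,\infty)$.
\end{lemma}

The upper bound for the density will come from Zlotnik's lemma.

\begin{lemma}[\cite{Zl}]\label{lzl}
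Let $y,h\in W^{1,1}(T_1,T_2)$ and $g\in C(\mathbb R)$ satisfy $y'=g(y)+h'$ and
$g(\infty)=-\infty$. Suppose that, for some $M_0,M_1\ge0$,
\[
h(t_2)-h(t_1)\le M_0+M_1(t_2-t_1)\qquad\text{for }T_1\le t_1<t_2\le T_2,
\]
and that $g(\zeta)\le-M_1$ for $\zeta\ge\bar\zeta$. Then
$y\le\max\{y(T_1),\bar\zeta\}+M_0$ on $[T_1,T_2]$.
\end{lemma}

Now let $(\rho,u)$ be a symmetric solution in the class \eqref{class}. Define
\[
\nu=2\mu+\lambda,\qquad F=\nu\dv u-P,\qquad
\theta(\rho)=2\mu\log\rho+\frac b\beta\rho^\beta,
\]
so that $F$ is the effective viscous flux and $\rho\theta'=\nu$. Since $u$ is
curl-free, $\Delta u=\na\dv u$, and \eqref{ns} becomes
\begin{equation}\label{rad}
D_t\theta(\rho)+P=-F,\qquad \rho\dot v=F_r,\qquad
\dv u=v_r+\frac{n-1}{r}v,
\end{equation}
with $v(0,t)=v(1,t)=0$. In particular,
\begin{equation}\label{vrep}
v(r,t)=r^{1-n}\int_0^r(\dv u)\,\xi^{n-1}d\xi .
\end{equation}
The enclosed mass $m(r,t)=\int_0^r\rho\,\xi^{n-1}d\xi$ is constant along particle
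paths.

Following \cite{VK,Lions}, and \cite{HSYY} for the no-slip condition, we
introduce a potential for the momentum:
\begin{align*}
\psi(r,t)&=\int_0^1\rho v\,\xi^n d\xi-\int_r^1\rho v\,d\xi,\\
H(r,t)&=(n-1)\int_r^1\frac{\rho v^2}{\xi}\,d\xi
+\int_0^1(\rho v^2-nF)\,\xi^{n-1}d\xi .
\end{align*}

\begin{lemma}\label{lpsi}
We have $\na\psi=\rho u$ and
\begin{equation}\label{ode}
D_t\big(\theta(\rho)+\psi\big)+P=H .
\end{equation}
Moreover, for $t_0\le t$,
\begin{equation}\label{maxp}
\|\psi(\cdot,t)\|_{L^\infty}\le\|\psi(\cdot,t_0)\|_{L^\infty}
+\int_{t_0}^t\big(\|P\|_{L^\infty}+\|H\|_{L^\infty}\big)dt' .
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\psi_r=\rho v$. From $(\rho v)_t+(\rho v^2)_r+(n-1)\rho v^2/r=F_r$ we
get
\begin{align*}
\partial_t\int_0^1\rho v\,\xi^nd\xi&=F(1,t)+\int_0^1(\rho v^2-nF)\,\xi^{n-1}d\xi,\\
-\partial_t\int_r^1\rho v\,d\xi&=F(r,t)-F(1,t)-\rho v^2
+(n-1)\int_r^1\frac{\rho v^2}\xi\,d\xi .
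\end{align*}
Hence $\dot\psi=F+H$, and \eqref{ode} follows from \eqref{rad}.

At a maximum point of $\psi(\cdot,t)$ in $\ol\Omega$ we have $u=0$ and
$\rho\dv u=\Delta\psi\le0$. This holds also at $r=1$, because $\psi_r(1,t)=0$.
Thus $\psi_t=\nu\dv u-P+H\le H$ at such a point. In the same way
$\psi_t\ge H-P$ at a minimum point. The functions $\max\psi(\cdot,t)$ and
$\min\psi(\cdot,t)$ are Lipschitz, and for almost every $t$ their derivatives
equal $\psi_t$ at an extremal point. This proves \eqref{maxp}.
\end{proof}

\section{A priori estimates}\label{s3}

In this section the hypotheses of Theorem \ref{th1} are in force, and $(\rho,u)$
is the solution given by Lemma \ref{lloc} on its maximal interval $[0,T^*)$,
where $T^*\le\infty$. The energy identity gives
\begin{equation}\label{en}
\sup_{t<T^*}\int(\rho v^2+\rho^\gamma)\,r^{n-1}dr+\int_0^{T^*}D\,dt\le C,
\qquad D(t)=\int\nu(\dv u)^2r^{n-1}dr .
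\end{equation}
We consider $T<T^*$ and $R\ge2$ such that
\begin{equation}\label{R}
\rho\le R\quad\text{on }\ol Q_T .
\end{equation}
The letters $c,C$ denote positive constants which may depend on the parameters
and the data, but not on $R$ or $T$. The key estimate is the following bound for
the quantity \eqref{J}.

\begin{proposition}\label{pkey}
For every $\ve>0$ there are constants $R_\ve$ and $C_\ve$, independent of $T$,
with the following property. If \eqref{R} holds with $R\ge R_\ve$, then for
$0\le t_1\le t_2\le T$,
\begin{equation}\label{key}
\int_{t_1}^{t_2}J\,dt\le\ve R^\gamma(t_2-t_1)+\ve R^\beta
+C_\ve R^{1/2}\int_{t_1}^{t_2}D\,dt .
\end{equation}
\end{proposition}

\begin{proof}
For $n=2$ this follows from Lemma \ref{l2d} below. For $n=3$ it follows from
Lemma \ref{l3d}, since \eqref{c3} implies $\beta>11/12>5/6$.
\end{proof}

Lemmas \ref{lone}--\ref{l3d} all assume \eqref{R} and concern times $t\in[0,T]$.
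The first one limits how fast the density can increase in the outward direction.

\begin{lemma}\label{lone}
The effective velocity $w=v+\rho^{-1}\theta(\rho)_r$ satisfies
\begin{equation}\label{wb}
w\le CR^{(\gamma-\beta)_+}\,r^{n-1}\Big(\frac Rm\Big)^{(n-2)/n}.
\end{equation}
If $V=(-v)_+$ denotes the inward velocity, then
\begin{equation}\label{lamr}
\nu_r=\lambda_r\le\beta\rho\,(w_++V).
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda_r=(\beta\lambda/\nu)\,\theta(\rho)_r=(\beta\lambda/\nu)\rho(w-v)$,
we have \eqref{lamr}. Similarly $P_r=k\rho(w-v)$, where
\[
0<k=\frac{\gamma P}{\nu}\le CR^{(\gamma-\beta)_+}.
\]
Let $r(y,t)$ be the particle path starting from $y\in(0,1]$. Conservation of
mass gives $\rho r^{n-1}r_y=\rho_0y^{n-1}$. Integrate \eqref{ode} in time along
this path, differentiate in $y$, and divide by $\rho_0y^{n-1}$. Since
$(\theta+\psi)_r=\rho w$ and $H_r=-(n-1)\rho v^2/r$, we find that $B=w/r^{n-1}$
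is $C^1$ in time along the path, and
\begin{equation}\label{B}
\dot B+kB=\frac{krv-(n-1)v^2}{r^n}\le\frac{k^2}{4}\,r^{2-n}.
\end{equation}
By \eqref{R}, $m\le Rr^n$, so $r^{2-n}\le(R/m)^{(n-2)/n}$. At $t=0$, symmetry
and \eqref{data} give $|w|\le Cr$, that is, $|B|\le Cr^{2-n}$. Therefore the
quantity
\[
M=CR^{(\gamma-\beta)_+}(R/m)^{(n-2)/n},
\]
which is constant along the path, satisfies $B|_{t=0}\le M$ and
$\dot B\le k(M-B)$ if $C$ is large. Hence $B\le M$.
\end{proof}

In two dimensions this leads directly to the required bound.

\begin{lemma}\label{l2d}
Assume \eqref{c2}. For every $\ve>0$,
\[
J\le\ve R^\gamma+C_\ve R^{1/2}D .
\]
\end{lemma}

\begin{proof}
Let $L\ge1$ and $l=\min\{1,LR^{-\gamma/2}\}$. Since $\beta\ge1/2$, we have
$\rho/\nu\le C\rho^{1/2}\le CR^{1/2}$, and \eqref{wb} gives
$w\le CR^{\gamma-1/2}r$. Hence, by \eqref{lamr},
\[
(\log\nu)_r\le C\rho^{1/2}|v|+CR^\gamma r .
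\]
For $0<\xi<r\le l$, the Cauchy-Schwarz inequality and \eqref{en} now give
\[
\log\frac{\nu(r)}{\nu(\xi)}\le C\Big(\log\frac r\xi\Big)^{1/2}+CL^2
\le\log\frac r\xi+CL^2 .
\]
Thus $\nu(r)\le C_L(r/\xi)\nu(\xi)$. Put $f=r\nu^{1/2}|\dv u|$, so that
$\int f^2dr/r=D$. By \eqref{vrep},
\[
\nu(r)^{1/2}|v(r)|\le C_L\int_0^r\Big(\frac\xi r\Big)^{1/2}f(\xi)\,\frac{d\xi}\xi,
\qquad 0<r\le l .
\]
Young's inequality for convolutions in the variable $\log r$ yields the weighted
Hardy inequality
\[
\int_0^l\frac{\nu v^2}{r}\,dr\le C_LD .
\]
Using $\rho\le CR^{1/2}\nu$ on $(0,l)$ and \eqref{en} on $(l,1)$, we obtain
$J\le C_LR^{1/2}D+CL^{-2}R^\gamma$. It remains to take $L$ large.
\end{proof}

The next four lemmas concern the three-dimensional case \eqref{c3}. Set
\[
\sigma=|\beta-1|<\frac{2-\gamma}{12},\qquad
N_-=R^{(1-\beta)_+},\qquad N_+=R^{(\beta-1)_+},\qquad N=N_-N_+=R^\sigma .
\]
The last three numbers equal $1$ in the model case $\beta=1$. By \eqref{R}, for
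every $\ve>0$,
\begin{equation}\label{elem}
\rho\le CN_-\nu,\qquad \frac{P^2}\nu\le CN_-\rho^{2\gamma-1},\qquad
\lambda\le\ve+C_\ve N_+\rho .
\end{equation}
We first show that near the center the term $w_+$ in \eqref{lamr} is a
perturbation.

\begin{lemma}\label{labs}
Let $0<l<1$ and $\eta(l)=N_-^2R^{\gamma-2/3}l^2$. For every Lipschitz function
$f$ with $f(0)=0$,
\[
\int_0^l\rho w_+f^2dr\le C\eta(l)\int_0^l\nu\Big(rf_r^2+\frac{f^2}r\Big)dr .
\]
\end{lemma}

\begin{proof}
By \eqref{wb}, $\rho w_+\le CN_-R^{\gamma-2/3}\rho r^2m^{-1/3}$. At the points of
$(0,l)$ where $m\ge r^3$, we have
$\rho r^2m^{-1/3}\le\rho r\le CN_-l^2\nu/r$. At the other points $m\le l^3$.
Since $m_r=\rho r^2$, the integral of $\rho r^2m^{-1/3}$ over these points is at
most $\int_0^{l^3}m^{-1/3}dm=3l^2/2$. We conclude with $\nu\ge2\mu$ and
\begin{equation}\label{sup}
\sup_{(0,l)}f^2\le\int_0^l2|ff_r|\,dr\le\int_0^l\Big(rf_r^2+\frac{f^2}r\Big)dr .
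\end{equation}
\end{proof}

The following weighted energy estimate has a dissipation that controls $J$.

\begin{lemma}\label{lquad}
If $0<l<1$ and $\eta(l)$ is smaller than a constant independent of $R$, $T$ and
$l$, then
\begin{equation}\label{quad}
\frac d{dt}\int\rho v^2r\,dr+c\int\nu\Big(rv_r^2+\frac{v^2}r\Big)dr
\le C\int\rho V^3dr+CN_+l^{-3}+CN_-R^{4\gamma/3-1},
\end{equation}
with $c,C$ independent of $l$.
\end{lemma}

\begin{proof}
Multiply $\rho\dot v=F_r$ by $rv$ and integrate over $(0,1)$. As
$\int(v^2)_r\,dr=0$,
\begin{align*}
\frac12\frac d{dt}\int\rho v^2r\,dr+\int\nu\Big(rv_r^2+\frac{2v^2}r\Big)dr
=-\frac12\int\rho v^3dr-\frac32\int\lambda(v^2)_r\,dr+\int P(rv_r+v)\,dr .
\end{align*}
The first term on the right is at most $\frac12\int\rho V^3dr$. We split the
second at $r=l$. On $(0,l)$ we integrate by parts. The boundary term
$-\lambda v^2|_{r=l}$ is nonpositive, so \eqref{lamr} gives
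\[
-\int_0^l\lambda(v^2)_r\,dr\le\beta\int_0^l\rho V^3dr+\beta\int_0^l\rho w_+v^2dr .
\]
The last integral is absorbed by Lemma \ref{labs}. On $(l,1)$, by \eqref{elem}
and \eqref{en},
\[
3\int_l^1\lambda|vv_r|\,dr
\le\frac12\int_l^1\lambda rv_r^2\,dr+\frac92\int_l^1\frac{\lambda v^2}r\,dr
\le\frac12\int\nu\Big(rv_r^2+\frac{v^2}r\Big)dr+CN_+l^{-3}.
\]
By Cauchy's inequality, the pressure term costs $C\int\nu^{-1}P^2r\,dr$. With
$h=R^{-\gamma/3}$, this is at most
\[
CN_-\int\rho^{2\gamma-1}r\,dr
\le CN_-\Big(R^{2\gamma-1}h^2+R^{\gamma-1}h^{-1}\int_h^1\rho^\gamma r^2dr\Big)
\le CN_-R^{4\gamma/3-1}.\qedhere
\]
\end{proof}

The cubic term in \eqref{quad} involves only the inward velocity. We control it
by a quartic estimate with an increasing weight, for which inward transport has
a good sign. Fix $\delta\in(0,1)$. It will be chosen in terms of $\beta$ and
$\gamma$, and constants may depend on it. For $0<l<1$ and $j\in\{1,4\}$ define
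\[
\omega_{j,l}(r)=\begin{cases}l^\delta(r/l)^j,&0\le r\le l,\\
r^\delta,&l\le r\le1.\end{cases}
\]

\begin{lemma}\label{lquart}
Let $\omega=\omega_{j,l}$. If $j=1$, assume that $\eta(l)$ is smaller than a
constant independent of $R$, $T$ and $l$. Then
\begin{equation}\label{quart}
\frac d{dt}\int\rho V^4\omega r^2dr+c\int\rho V^5\omega r\,dr
\le CN_-R^{2\gamma-2}+CN_+^3\,l^{\delta-4},
\end{equation}
with $c,C$ independent of $l$.
\end{lemma}

\begin{proof}
Let $s=r\omega'/\omega$, which equals $j$ on $(0,l)$ and $\delta$ on $(l,1)$.
Write
\[
X=V_r,\qquad Y=\frac Vr,\qquad Z=3X+(2+s)Y,\qquad d\pi=V^2\omega r^2dr .
\]
Multiply $\rho\dot v=F_r$ by $-V^3\omega r^2$ and integrate. Since
$F=-\nu(X+2Y)-P$ where $V>0$,
\begin{equation}\label{q1}
\frac14\frac d{dt}\int\rho V^4\omega r^2dr+\frac14\int s\rho V^5\omega r\,dr
+\int(2\mu+\lambda)(X+2Y)Z\,d\pi=-\int PZ\,d\pi .
\end{equation}
The form $(X+2Y)Z$ is indefinite unless $s=4$. However, for every constant
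$\kappa$,
\begin{equation}\label{null}
(X+2Y)Z\,d\pi=q_{s,\kappa}\,d\pi+\kappa\,(V^4\omega r)_r\,dr,
\end{equation}
where
\[
q_{s,\kappa}=3X^2+(8+s-4\kappa)XY+\big(4+2s-\kappa(s+1)\big)Y^2 .
\]
We estimate the viscous term in \eqref{q1} in three parts.

\emph{The shear viscosity.} Take $\kappa=1$. The last term of \eqref{null}
integrates to zero. The form $q_{s,1}=3X^2+(4+s)XY+(3+s)Y^2$ is positive
definite for $0\le s\le4$. Thus
\begin{equation}\label{q2}
\int2\mu(X+2Y)Z\,d\pi\ge c\int(X^2+Y^2)\,d\pi .
\end{equation}

\emph{The bulk viscosity on $(l,1)$.} Here $(X+2Y)Z\ge X^2+Y^2-CY^2$. We use
\eqref{elem}, the inequality
$N_+V^4\le\ve' rV^5+C_{\ve'}N_+^3V^2r^{-2}$, and \eqref{en}. For any $\ve>0$
they give
\[
\int_l^1\lambda Y^2d\pi\le\ve\int Y^2d\pi+C_\ve N_+\int_l^1\rho V^4\omega\,dr
\le\ve\int Y^2d\pi+\ve\int_l^1\rho V^5\omega r\,dr+C_\ve N_+^3l^{\delta-4}.
\]
For small $\ve$, the first two terms on the right are absorbed by \eqref{q2} and
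by the second term of \eqref{q1}.

\emph{The bulk viscosity on $(0,l)$.} If $j=4$, then $(X+2Y)Z=Z^2/3$. If $j=1$,
take $\kappa=2/9$. The form
\[
9\,q_{1,2/9}=27X^2+73XY+50Y^2
\]
is positive definite, because $73^2=5329<5400=4\cdot27\cdot50$. Integrate the
last term of \eqref{null} by parts, drop the nonnegative boundary term at $r=l$,
and use \eqref{lamr}:
\[
\int_0^l\lambda(X+2Y)Z\,d\pi\ge c\int_0^l\lambda(X^2+Y^2)\,d\pi
-\frac{2\beta}9\int_0^l\rho V^5\omega r\,dr
-\frac{2\beta}9\int_0^l\rho w_+V^4\omega r\,dr .
\]
Since $\beta<13/12$, we have $2\beta/9<1/4$. So the second term on the right is
absorbed, with room to spare, by the second term of \eqref{q1}. For the third,
note that $V^4\omega r=l^{\delta-1}(rV^2)^2$ on $(0,l)$. Lemma \ref{labs} with
$f=rV^2$ bounds it by $C\eta(l)\int_0^l\nu(X^2+Y^2)\,d\pi$, which is absorbed
when $\eta(l)$ is small.

In both cases we arrive at
\[
\frac14\frac d{dt}\int\rho V^4\omega r^2dr+c\int\rho V^5\omega r\,dr
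+c\int\nu Z^2d\pi\le\int P|Z|\,d\pi+CN_+^3l^{\delta-4}.
\]
Finally, $\int\nu^{-1}P^2d\pi\le CN_-R^{2\gamma-2}$ by \eqref{elem}, \eqref{en}
and $\omega\le1$. Cauchy's inequality gives \eqref{quart}.
\end{proof}

\begin{lemma}\label{l3d}
Assume \eqref{c3}. There are $\delta>0$ and $R_0$ such that, for $R\ge R_0$ and
$0\le t_1\le t_2\le T$,
\begin{equation}\label{e3d}
\int_{t_1}^{t_2}\big(J+\|u\|_{L^\infty}^2\big)dt
\le CR^{\gamma-3\delta}(t_2-t_1)+CR^{5/6}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the region away from the center.} For a weight $\omega\ge0$ and
$0<h\le1$, H\"older's inequality and \eqref{en} give
\begin{equation}\label{hol}
\int_0^h\rho V^4\omega r^2dr
\le C\Big(\int\rho V^5\omega r\,dr\Big)^{2/3}\big(h^2\sup\omega\big)^{1/3}.
\end{equation}
Let $l_1=R^{-(\gamma-1)/2}$ and $y(t)=\int\rho V^4\omega_{4,l_1}r^2dr$. By
\eqref{quart} and \eqref{hol} with $h=1$, we have
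$y'+cy^{3/2}\le CN^3R^{2\gamma-2}$. As $y(0)\le C$, it follows that
\begin{equation}\label{outer}
\int_{l_1}^1\rho V^4r^{2+\delta}dr\le y(t)\le CN^2R^{4(\gamma-1)/3}.
\end{equation}

\emph{Step 2: a differential inequality.} Let
\[
l_2=R^{\sigma+\delta-\gamma/3},\qquad
\phi=l_2^{1-\delta}\omega_{1,l_2}=\min\{r,\ l_2^{1-\delta}r^\delta\}.
\]
By \eqref{c3}, for small $\delta$ we have $l_2<1$ and
\[
\eta(l_2)\le R^{4\sigma+2\delta-(2-\gamma)/3}\to0\qquad\text{as }R\to\infty .
\]
So for large $R$ we may use \eqref{quad} and \eqref{quart} with $l=l_2$ and $j=1$.

For every $K>0$ we have $V^3\le K\phi rV^5+(K\phi r)^{-1/2}V^2$. Moreover
$\phi r=r^2$ on $(0,l_2)$ and $\phi r\ge l_2^2$ on $(l_2,1)$. Taking for $K$ a
large multiple of $N_-^2$, we get from \eqref{elem} and \eqref{en}
\begin{equation}\label{cub}
\int\rho V^3dr\le\ve\int\frac{\nu v^2}r\,dr
+C_\ve N_-^2\int\rho V^5\phi r\,dr+Cl_2^{-3}.
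\end{equation}
With a large constant $A$, independent of $R$, define
\begin{align*}
\cE&=N_-\int\rho v^2r\,dr+AN_-^3\int\rho V^4\phi r^2dr,\\
\cG&=N_-\int\nu\Big(rv_r^2+\frac{v^2}r\Big)dr+N_-^3\int\rho V^5\phi r\,dr .
\end{align*}
By \eqref{elem} and \eqref{sup},
\begin{equation}\label{JG}
J+\|u\|_{L^\infty}^2\le C\cG .
\end{equation}
Multiply \eqref{quad} by $N_-$ and \eqref{quart} by $AN_-^3l_2^{1-\delta}$, add
the results, and use \eqref{cub}. This gives
\[
\cE'+c\,\cG\le C\big(N^3l_2^{-3}+N^4l_2^{1-\delta}R^{2\gamma-2}
+N^2R^{4\gamma/3-1}\big).
\]
The first term in the bracket is $R^{\gamma-3\delta}$. At $\delta=0$, the other
two are powers of $R$ with exponents $5\sigma+5\gamma/3-2$ and
$2\sigma+4\gamma/3-1$. Both are less than $\gamma$, since $\sigma<1/12$ and
$\gamma<2$. Hence, for small $\delta$,
\begin{equation}\label{EG}
\cE'+c\,\cG\le CR^{\gamma-3\delta}.
\end{equation}

\emph{Step 3: the bound for $\cE$.} Consider a time at which $\cG\le R^\gamma$.
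By H\"older's inequality, \eqref{en} and \eqref{JG},
$\int\rho v^2r\,dr\le CJ^{1/3}\le CR^{\gamma/3}$. For the quartic part of $\cE$
we use \eqref{hol} with the weight $\phi$ on $(0,l_1)$, and \eqref{outer} on
$(l_1,1)$. Thus
\[
\cE\le C\Big(NR^{\gamma/3}+N^3R^{2\gamma/3}\big(l_1^2l_2^{1-\delta}\big)^{1/3}
+N^5l_2^{1-\delta}R^{4(\gamma-1)/3}\Big).
\]
At $\delta=0$, the three exponents of $R$ satisfy, by $\gamma<2-12\sigma$,
\[
\sigma+\frac\gamma3<\frac23,\qquad
\frac{10\sigma}3+\frac{2\gamma}9+\frac13<\frac79+\frac{2\sigma}3<\frac56,\qquad
6\sigma+\gamma-\frac43<\frac23 .
\]
We now fix $\delta$ so small that the conclusions of Step 2 hold and these three
exponents stay below $5/6$. Then, for large $R$, $\cG\le R^\gamma$ implies
$\cE\le R^{5/6}$. On the other hand, for large $R$, $\cG>R^\gamma$ implies
$\cE'<0$ by \eqref{EG}, and $\cE(0)\le CN^3\le R^{5/6}$. Therefore
$\cE\le R^{5/6}$ on $[0,T]$. Integrating \eqref{EG} and using \eqref{JG} gives
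\eqref{e3d}.
\end{proof}

Proposition \ref{pkey} is now proved, and we return to both dimensions. The next
lemma is where the argument of \cite{HLX} enters. The dissipation spent between
successive density levels is also used, in a different way, in \cite{LLY}.

\begin{lemma}\label{lup}
The density is bounded on $\ol\Omega\times[0,T^*)$.
\end{lemma}

\begin{proof}
We first record two consequences of \eqref{R}. By \eqref{en},
$\int\nu r^{n-1}dr\le CR^{(\beta-\gamma)_+}$. Hence
\begin{equation}\label{Hb}
\|H\|_{L^\infty}\le2J+C+CR^{(\beta-\gamma)_+}D .
\end{equation}
Next, $|\psi|\le2\int\rho|v|\,dr$. For $0<l\le1$, H\"older's inequality and
\eqref{en} give
\[
\int_0^l\rho|v|\,dr\le l(RJ)^{1/2},\qquad
\int_l^1\rho|v|\,dr\le C\Big(\int_l^1\rho r^{1-n}dr\Big)^{1/2}
\le Cl^{-(n-2+n/\gamma)/2}.
\]
Take $l=\min\{1,LR^{-\gamma/n}\}$ with $L\ge1$; the second integral vanishes if
$l=1$. Under \eqref{c2} or \eqref{c3} we have
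$\frac12+\frac{(n-2)\gamma}{2n}\le\beta$. So we obtain
\begin{equation}\label{psib}
\|\psi\|_{L^\infty}\le CR^\beta\Big(L\,(R^{-\gamma}J)^{1/2}+L^{-1/\gamma}\Big).
\end{equation}

Suppose now that $\rho$ is unbounded. For large $R$, let $T_R$ be the first time
at which $\max\rho=R$. Then \eqref{R} holds with $T=T_R$, and $T_R\to T^*$ as
$R\to\infty$. Put
\[
\tau=R^{\beta-\gamma},\qquad I_R=\big[(T_{R/2}-\tau)_+,\ T_R\big].
\]
We claim that
\begin{equation}\label{small}
R^{1/2-\beta}\int_{I_R}D\,dt\to0\qquad\text{as }R\to\infty .
\end{equation}
If $\beta>1/2$, this is immediate from \eqref{en}. If $\beta=1/2$, then
$\tau\to0$, so the left endpoint of $I_R$ tends to $T^*$. Since
$D\in L^1(0,T^*)$, the claim follows again.

Fix $\ve\in(0,1)$ with $\ve^2\le2^{-\gamma}a$. By \eqref{key}, \eqref{Hb},
\eqref{en} and \eqref{small}, for all large $R$,
\begin{equation}\label{JH}
\int_{t_1}^{t_2}\big(J+\|H\|_{L^\infty}\big)dt
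\le\ve^2R^\gamma(t_2-t_1)+\ve^2R^\beta\qquad\text{if }[t_1,t_2]\subset I_R .
\end{equation}

Let $t\in[T_{R/2},T_R]$. If $t\ge\ve\tau$, then \eqref{JH} provides a time
$t_0\in[t-\ve\tau,t]$ with $J(t_0)\le2\ve R^\gamma$. By \eqref{psib} with
$L=\ve^{-1/4}$,
\[
\|\psi(\cdot,t_0)\|_{L^\infty}\le C\ve^{1/(4\gamma)}R^\beta .
\]
If $t<\ve\tau$, the same bound holds for large $R$ with $t_0=0$. In both cases
$[t_0,t]\subset I_R$, and the integral of $\|P\|_{L^\infty}$ over $[t_0,t]$ is at
most $a\ve R^\beta$. Hence \eqref{maxp} and \eqref{JH} give
\begin{equation}\label{psis}
\|\psi(\cdot,t)\|_{L^\infty}\le C\ve^{1/(4\gamma)}R^\beta,
\qquad T_{R/2}\le t\le T_R,
\end{equation}
with $C$ independent of $\ve$.

We apply Lemma \ref{lzl} on $[T_{R/2},T_R]$ to \eqref{ode}, along the path of a
particle whose density at time $T_R$ is $R$. We take $y=\theta(\rho)$,
$g=-P\circ\theta^{-1}$ and $h=\int H\,dt-\psi$. By \eqref{JH} and \eqref{psis},
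admissible constants are
\[
M_0=C\ve^{1/(4\gamma)}R^\beta,\qquad M_1=\ve^2R^\gamma\le P(R/2),\qquad
\bar\zeta=\theta(R/2).
\]
Consequently,
\[
\frac b\beta(1-2^{-\beta})R^\beta\le\theta(R)-\theta(R/2)
\le C\ve^{1/(4\gamma)}R^\beta .
\]
This is false for small $\ve$, and the lemma follows.
\end{proof}

In the rest of the paper, constants may depend also on $\sup\rho$. We turn to
the estimates for derivatives. The first is of the type introduced by Hoff
\cite{Hoff} and by Vaigant and Kazhikhov \cite{VK}.

\begin{lemma}\label{lH1}
For $0\le t_1\le t_2<T^*$,
\begin{gather}
\sup_{t<T^*}\big(\|\na u\|_{L^2}+\|\psi\|_{L^\infty}\big)\le C,\label{H1a}\\
\int_{t_1}^{t_2}\big(J+\|u\|_{L^\infty}^2+\|\dv u\|_{L^6}^2\big)dt
\le C(1+t_2-t_1).\label{H1b}
\end{gather}
\end{lemma}

\begin{proof}
For $n=3$, the bound on $J+\|u\|_{L^\infty}^2$ is \eqref{e3d} with a fixed large
$R$. For $n=2$ it follows from \eqref{en}, \eqref{sup} and the identity
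$\int(\dv u)^2r\,dr=\int(rv_r^2+v^2/r)\,dr$.

Multiply $\rho\dot u=\na F$ by $u_t$ and use $\dv u=(F+P)/\nu$. This gives
\begin{equation}\label{h1}
\frac d{dt}\int\frac{F^2}{2\nu}\,dx+\int\rho|\dot u|^2dx
=\int\rho\dot u\cdot(u\cdot\na u)\,dx
-\int\Big[\frac{F^2}2\Big(\frac1\nu\Big)_t+F\Big(\frac P\nu\Big)_t\Big]dx .
\end{equation}
In the class \eqref{class}, the integration by parts is justified by difference
quotients in $t$. For $g=1/\nu$ and $g=P/\nu$ we have
$g_t=-\dv(gu)+(g-\rho g')\dv u$, where $g$ and $\rho g'$ are bounded. Also
$\|\na u\|_{L^2}=\|\dv u\|_{L^2}\le C(1+\|F\|_{L^2})$. So the right side of
\eqref{h1} is at most
\[
C\big(1+\|F\|_{L^2}\big)\big(\|u\|_{L^\infty}\|\na F\|_{L^2}+\|F\|_{L^4}^2+1\big).
\]
The identity
\[
\int\frac{F^4}\nu\,dx=-3\int F^2u\cdot\na F\,dx-\int\frac{F^3P}\nu\,dx
\]
shows that $\|F\|_{L^4}^2\le C(1+\|u\|_{L^\infty}\|\na F\|_{L^2})$. Since
$|\na F|^2\le C\rho|\dot u|^2$, we conclude that
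\[
\frac d{dt}\int\frac{F^2}\nu\,dx+c\|\na F\|_{L^2}^2
\le C\big(1+\|u\|_{L^\infty}^2\big)\Big(1+\int\frac{F^2}\nu\,dx\Big).
\]
The integrals of $\|u\|_{L^\infty}^2$ and of $\|F\|_{L^2}^2$ over time intervals
of length at most one are uniformly bounded. The uniform Gronwall lemma
therefore bounds $\|F\|_{L^2}$ on $[0,T^*)$, and then
$\int_{t_1}^{t_2}\|\na F\|_{L^2}^2dt\le C(1+t_2-t_1)$. By Sobolev's inequality
this proves \eqref{H1b}. Finally, \eqref{vrep} gives
\begin{equation}\label{vq}
|v(r,t)|\le Cr^{1-n/q}\|\dv u\|_{L^q},\qquad q\ge2 .
\end{equation}
With $q=2$ this bounds $\psi$, and \eqref{H1a} follows.
\end{proof}

\begin{lemma}\label{lhigh}
If $T^*<\infty$, then $1/\rho$ and the norms in \eqref{class} are bounded
uniformly for $T\in[T^*/2,T^*)$.
\end{lemma}

\begin{proof}
Here constants may depend on $T^*$. By \eqref{Hb}, \eqref{en} and \eqref{H1b},
$H\in L^1(0,T^*;L^\infty)$. So \eqref{ode} and \eqref{H1a} show that
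$\theta(\rho)\ge-C$, that is, $\rho\ge c$. It follows from conservation of mass
that $r(y,t)/y$ and the Jacobian of the flow are bounded above and below.

Integrating the equality in \eqref{B}, we find
\[
|w(r(y,t),t)|\le C+C\int_0^t\Big(\frac{v^2}r+|v|\Big)(r(y,t'),t')\,dt' .
\]
By \eqref{vrep},
\begin{equation}\label{vr}
\frac vr(x,t)=\int_0^1(\dv u)(\xi x,t)\,\xi^{n-1}d\xi ,
\end{equation}
so $\|v/r\|_{L^6}\le C\|\dv u\|_{L^6}$. Minkowski's inequality and \eqref{H1b}
now bound $w$ in $L^\infty(0,T;L^6)$. Set $W=wx/r$. By the definition of $w$ and
by \eqref{B},
\begin{equation}\label{W}
\na\rho=\frac{\rho^2}\nu(W-u),\qquad
\dot W=\Big((n-1)\frac vr-k\Big)(W-u).
\end{equation}
Thus $\na\rho$ is bounded in $L^\infty(0,T;L^6)$, and $\rho_t$ is bounded in
$L^\infty(0,T;L^2)$. By interpolation, $\rho$ has a H\"older modulus of
continuity on $\ol Q_T$ that does not depend on $T$.

The momentum equation can be written as
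\[
u_t-\frac\nu\rho\Delta u=f,\qquad
f=-u\cdot\na u+\frac{\lambda'(\rho)\dv u-P'(\rho)}\rho\,\na\rho .
\]
By \eqref{H1a} and interpolation,
\[
\|f\|_{L^6}\le C(1+\|\na u\|_{L^\infty})\le\ve\|u\|_{W^{2,6}}+C_\ve .
\]
Lemma \ref{lpar} with $q=6>n+2$ then bounds $u$ in $W^{2,1}_6(Q_T)$, and bounds
$u$ and $\na u$ in $L^\infty(Q_T)$. By \eqref{W}, the functions $W$, $\na\rho$,
$\rho_t$ and $f$ are bounded as well. Lemma \ref{lpar} with large $q$ now bounds
$u$ and $\na u$ in $C^{\alpha,\alpha/2}$. The same then holds for $v/r$, by
\eqref{vr}, and it holds for $k$ because $\rho$ is Lipschitz.

The flow is bi-Lipschitz. So the linear equation in \eqref{W} bounds $W$ in
$C^{\alpha,\alpha/2}$, and hence also $\na\rho$, $\rho_t$ and $f$. The Schauder
estimate in Lemma \ref{lpar} completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{th1}]
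Suppose that $T^*<\infty$. By Lemma \ref{lhigh}, the solution extends to
$\ol Q_{T^*}$ in the class \eqref{class}. In particular,
\[
0<\rho(\cdot,T^*)\in C^{1+\alpha}(\ol\Omega),\qquad
u(\cdot,T^*)\in C^{2+\alpha}(\ol\Omega).
\]
These functions satisfy \eqref{comp}, because $u=\dot u=0$ on $\partial\Omega$.
Lemma \ref{lloc} then continues the solution beyond $T^*$, which is impossible.
Hence $T^*=\infty$. Uniqueness follows from Lemma \ref{lloc}, and the bound on
the density is Lemma \ref{lup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Once the density is bounded, the energy decays by a standard argument; see, for
example, \cite{HLM}. We recall it. The relative energy
\[
E(t)=\int\Big(\frac12\rho|u|^2
+\frac{P(\rho)-P(\bar\rho)-P'(\bar\rho)(\rho-\bar\rho)}{\gamma-1}\Big)dx
\]
is comparable to $\|\rho^{1/2}u\|_{L^2}^2+\|\rho-\bar\rho\|_{L^2}^2$, and
$E'=-\int\nu(\dv u)^2dx$. The field
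\[
\Phi=\frac x{r^n}\int_0^r(\rho-\bar\rho)\,\xi^{n-1}d\xi
\]
vanishes on $\partial\Omega$ and satisfies
\[
\dv\Phi=\rho-\bar\rho,\qquad \Phi_t=-\rho u,\qquad |\na\Phi|\le C,\qquad
\|\Phi\|_{L^2}\le C\|\rho-\bar\rho\|_{L^2}.
\]
Therefore
\[
\frac d{dt}\int\rho u\cdot\Phi\,dx
=\int\big(\rho u\otimes u:\na\Phi-\rho^2|u|^2-F(\rho-\bar\rho)\big)dx
\ge c\|\rho-\bar\rho\|_{L^2}^2-CD .
\]
For small $\ve$, the function $E-\ve\int\rho u\cdot\Phi\,dx$ is comparable to $E$
and has derivative at most $-cE$. Thus
\begin{equation}\label{Ed}
E(t)+\int_t^\infty D\,dt'\le Ce^{-ct}.
\end{equation}

Next, by \eqref{H1a} and \eqref{vq}, we have
$\|\psi\|_{L^\infty}\le Cl^{1/2}+Cl^{-1}E^{1/2}$ for every $l\in(0,1]$. By
\eqref{vq} with $q=4$,
\[
J\le C\|\dv u\|_{L^4}^2\le CD^{1/4}\|\dv u\|_{L^6}^{3/2}.
\]
The definition of $H$ gives $|H-P(\bar\rho)|\le C(J+D^{1/2}+E^{1/2})$. Together
with \eqref{H1b} and \eqref{Ed}, these bounds yield, with a smaller $c$,
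\begin{equation}\label{Hd}
\|\psi(\cdot,t)\|_{L^\infty}+\int_t^{t+1}\|H-P(\bar\rho)\|_{L^\infty}dt'
\le Ce^{-ct}.
\end{equation}

Along a particle path, let $y=\theta(\rho)-\theta(\bar\rho)+\psi$. By
\eqref{ode},
\begin{equation}\label{yeq}
y'+P(\rho)-P(\bar\rho)=H-P(\bar\rho).
\end{equation}
On any time interval where $\rho\le\bar\rho$, \eqref{Hd} and \eqref{yeq} show
that $\theta(\rho)$ decreases by at most a fixed constant. Hence $\rho\ge c$ for
all time. It follows that $P(\rho)-P(\bar\rho)=\kappa(t)(y-\psi)$ with
$c\le\kappa(t)\le C$, and \eqref{yeq} becomes
\[
y'+\kappa y=\kappa\psi+H-P(\bar\rho).
\]
By \eqref{Hd}, $y$ decays exponentially, uniformly over all paths. So does
$\rho-\bar\rho$. The decay of $\|u\|_{L^2}$ follows from \eqref{Ed} and
$\rho\ge c$. This proves \eqref{decay}.
\end{proof}

\end{document}
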